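# A short proof of Beloshapka's rigidity conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof that totally nondegenerate CR models of length $l\ge 3$ are rigid. It treats all lengths at once, including $l=3$, and uses no structure theory, no classification and no basis of a free Lie algebra. The key point is that an element of the first Tanaka prolongation, applied twice to one vanishing bracket, produces a sum of two squares. As a complement, we find how far total nondegeneracy can be relaxed.

## 1. Introduction

### The theorem

Give the coordinates $z\in\mathbb C^n$ weight $1$ and the coordinates $w_1,\dots,w_k$ integer weights $m_i\ge2$. A *model* is a submanifold
$$M=\{\operatorname{Im}w_i=P_i(z,\bar z,\operatorname{Re}w),\ 1\le i\le k\}\subset\mathbb C^{n+k}$$
whose complex tangent bundle $T^cM$ is bracket generating. Here $P_i$ is a real polynomial without linear terms, homogeneous of weight $m_i$. The *length* of $M$ is $l=\max m_i$.

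Let $V$ be a complex vector space of dimension $n$. Let $\mathfrak f=\bigoplus_{j\ge1}\mathfrak f_{-j}$ be the complex Lie algebra generated by $\mathfrak f_{-1}=V\oplus\bar V$, subject only to the relations
$$[V,V]=[\bar V,\bar V]=0 .$$
Let $d_j$ be the number of coordinates of weight $j$ among $\operatorname{Re}z,\operatorname{Im}z,\operatorname{Re}w$. One always has $d_j\le\dim\mathfrak f_{-j}$. The model is *totally nondegenerate* if equality holds for all $j<l$. Such models exist for all $n$ and $k$ [B, T], so they are exactly the models of lexicographically minimal Bloom–Graham type.

**Theorem A.** *Let $M$ be a totally nondegenerate model of length $l\ge3$, of any CR dimension and codimension.*

1. *$M$ has no nonzero infinitesimal automorphism of positive weight.*
2. *Every germ of a biholomorphism $F$ preserving $(M,0)$ is determined by the restriction of $dF_0$ to $T_0^cM$.*
3. *Every such $F$ is weighted homogeneous, and it is linear in the standard coordinates of $M$.*

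The standard coordinates are those of Naruki [N], also used in [G]. We recall them in Section 3.

The content of Theorem A is algebraic. By a *graded CR algebra of depth $l$* we mean a complex graded Lie algebra $\mathfrak g=\bigoplus_{j\ge-l}\mathfrak g_j$ with $\mathfrak g_{-l}\neq0$, equipped with a degree-preserving conjugation, such that:

* **(A1)** $\mathfrak m=\bigoplus_{j<0}\mathfrak g_j$ is generated by $\mathfrak g_{-1}=V\oplus\bar V$, where $[V,V]=0$ and $[\mathfrak g_0,V]\subset V$;
* **(A2)** no nonzero element of degree $\ge0$ commutes with $\mathfrak g_{-1}$.

The complexified Tanaka prolongation of a Levi–Tanaka algebra has these properties by definition. We call $\mathfrak g$ *$K$-free* if the natural surjection $\mathfrak f_{-j}\to\mathfrak g_{-j}$ is bijective for $j\le K$.

**Theorem B.** *If a graded CR algebra of depth $l\ge3$ is $(l-1)$-free, then $\mathfrak g_j=0$ for all $j\ge1$.*

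### Previous results

Theorem A was conjectured by Beloshapka. Its known proof combines two unrelated arguments.

* For $l=3$, Gammel' and Kossovskii [GK] proved it by constructing the envelope of holomorphy of the model, a cylinder over a Siegel domain.
* For $l\ge4$, it was proved in its algebraic form by Sabzevari and Spiro [SS] and, independently, by Gregorovič [G]. The proof in [SS] rests on a study of linearly independent sets of brackets in $\mathfrak f$. The proof in [G] uses a Lyndon basis of $\mathfrak f$, a graded Levi decomposition and the classification of semisimple Levi–Tanaka algebras. Both papers rely on [GK] for $l=3$.

Shorter arguments are known in special cases. For $n=1$ no freeness is needed, by Medori and Nacinovich [MN, §5.6]; see also Kruglikov [K1]. Sabzevari [S] treated the $l$-free case. Kruglikov [K2] treated algebras in which $\mathfrak g_0$ acts irreducibly in degree $-1$. These results do not cover a general totally nondegenerate model.

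### What is new

Section 2 proves Theorem B for all $l\ge3$, without citing any result. For a real $Y\in\mathfrak g_1$ and $a\in V$, there are two computations.

* Applying $\operatorname{ad}_Y^2$ to the relation $[\bar a,\operatorname{ad}_a^{\,l-1}\bar a]=0$ gives a sum of two squares. This shows that $a$ and $\bar a$ are eigenvectors of $[Y,a]$.
* For generic $a$, a nonzero eigenvalue would prevent $\operatorname{ad}(a+\bar a)$ from being nilpotent.

The idea of applying $\operatorname{ad}_Y$ to a bracket that vanishes for degree reasons appears in [W, S, G], and formula (1) below is a special case of Warhurst's [W, Lemma 1]. The new ingredients are the sum of squares and the use of the real direction $a+\bar a$.

Section 3 is the standard passage from algebra to geometry. We include it so that nothing is quoted from the earlier proofs.

Section 4 is not needed for Theorems A and B. It proves the following strengthening, which was obtained in [G] in the smaller range $4\le l\le 2K-2$.

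**Theorem C.** *If a graded CR algebra of depth $l$ is $K$-free and $3\le l\le2K-1$, then $\mathfrak g_j=0$ for all $j\ge1$. For all $n\ge2$ and $K\ge2$ there is a counterexample with $l=2K$.*

## 2. Proof of Theorem B

We write $xu$ for $[x,u]$ and read products from the right, so that $Yx^2u=[Y,[x,[x,u]]]$. For $Z\in\mathfrak g_1$ and $x\in\mathfrak g_{-1}$ put $Z_x=[Z,x]\in\mathfrak g_0$. This element acts as a derivation preserving $V$ and $\bar V$.

If $x$ commutes with $Z_xx$, then for all $u\in\mathfrak g$ and $j\geq1$,
$$Zx^ju=x^jZu+j\,x^{j-1}Z_xu+\binom j2x^{j-2}[Z_xx,u].\tag{1}$$
Indeed, the Leibniz rule gives $Zx^ju=x^jZu+\sum_{i=0}^{j-1}x^{j-1-i}Z_xx^iu$ and $Z_xx^iu=x^iZ_xu+i\,x^{i-1}[Z_xx,u]$.

For $a\in V$ and $b\in\bar V$, both $Z_aa$ and $aZb$ lie in $V$, so they commute with $a$. Hence
$$Za^jb=j\,a^{j-1}Z_ab+\binom j2a^{j-2}[Z_aa,b]\qquad(j\ge2).\tag{2}$$

By (A2) it suffices to show that $\mathfrak g_1=0$. This space is spanned by its real elements, so fix $Y=\bar Y\in\mathfrak g_1$. For $0\ne a\in V$ put
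$$b=\bar a,\qquad p=Y_aa\in V,\qquad q=Y_ba\in V.$$
Since $Y$ is real, $Y_bb=\bar p$ and $Y_ab=\bar q$.

### Step 1. The vectors $p$ and $q$ are multiples of $a$.

Let $B$ be the ideal of $\mathfrak m$ generated by $b$. Let $m\ge2$ and $u=a^mb$. We compute
$$Y^2[b,u]=[Y^2b,u]+2\,Y_bYu+[b,Y^2u]$$
modulo $B+a^{m-1}\bar V$. The first term drops out by (2) with $Z=Y^2b\in\mathfrak g_1$. The last term lies in $B$, because $Y^2u\in\mathfrak m$. For the middle term, (2) gives
$$Yu=m\,a^{m-1}\bar q+\binom m2a^{m-2}[p,b].$$
Apply the derivation $Y_b$. The only surviving terms are those in which it turns an $a$ of the first summand into $q$, or the $b$ of the second summand into $\bar p$. Thus
$$Y^2[b,a^mb]\equiv m(m-1)\,a^{m-2}\big([p,\bar p]+2[q,\bar q]\big)\pmod{B+a^{m-1}\bar V}.\tag{3}$$

Now take $m=l-1$. Then $[b,a^mb]\in\mathfrak g_{-l-1}=0$, so for some $e\in V$,
$$a^{m-2}\big([p,\bar p]+2[q,\bar q]+[a,\bar e]\big)\in B.\tag{4}$$

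Let $\lambda\in V^*$ satisfy $\lambda(a)=0$. The abelian Lie algebra $V$ acts on the symmetric algebra $S(V)$ by multiplication. Form the semidirect product $V\ltimes S(V)$, with $S(V)$ an abelian ideal. By the definition of $\mathfrak f$, there is a homomorphism $\mathfrak f\to V\ltimes S(V)$ that is the identity on $V$ and sends $\bar v\in\bar V$ to the constant $\overline{\lambda(v)}\in S(V)$. It kills every bracket containing $b$.

Since $\mathfrak g_{-m}=\mathfrak f_{-m}$, we may apply this map to (4). We obtain
$$a^{m-2}\cdot\big(\overline{\lambda(p)}\,p+2\,\overline{\lambda(q)}\,q+\overline{\lambda(e)}\,a\big)=0$$
in the polynomial ring $S(V)$. Cancel $a^{m-2}$ and apply $\lambda$:
$$|\lambda(p)|^2+2|\lambda(q)|^2=0.$$
This holds for every $\lambda$ vanishing on $a$, so $p,q\in\mathbb Ca$.

### Step 2. If $a^2b\neq0$, then $p=q=0$.

By Step 1, $Y_aa=\alpha a$ and $Y_ab=\beta b$ for some $\alpha,\beta\in\mathbb C$. Let $r\ge2$ be the largest integer with $a^rb\ne0$. Formula (2) with $j=r+1$ gives $2\beta+r\alpha=0$. So it suffices to show that $\alpha=0$.

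Suppose $\alpha\neq0$. Replacing $a$ by $ca$ multiplies $\alpha$ and $\beta$ by $c$, so we may assume $\alpha=2$. Then
$$Y_aa=2a,\qquad Y_ab=-rb,\qquad Y_bb=2b,\qquad Y_ba=-ra.$$
For $x=a+b$ and $y=a-b$ this gives
$$Y_xx=(2-r)x,\qquad Y_xy=(2-r)y,\qquad Y_yx=(2+r)y.$$
Since $xYy=-Y_yx$, formula (1) yields
$$Yx^jy=-\Big((r+2)+(r-2)\binom{j+1}2\Big)\,x^{j-1}y\qquad(j\ge1).$$
The coefficient is never zero, because $r\ge2$. As $y\neq0$, induction gives $x^jy\ne0$ for all $j$. This contradicts $x^ly\in\mathfrak g_{-l-1}=0$.

### Step 3. Polarization.

If $a^2\bar a$ vanished for all $a\in V$, polarization would give $[V,[V,\bar V]]=0$. This space and its conjugate span $\mathfrak g_{-3}$, which is nonzero because $l\ge3$. So the real polynomial map $a\mapsto a^2\bar a$ is nonzero on a dense subset of $V$.

By Step 2 and continuity, $Y_aa=Y_a\bar a=0$ for all $a\in V$. The map $(a,v)\mapsto Y_av$ is bilinear, and it is symmetric because $Y[a,v]=0$. The map $(a,v)\mapsto Y_a\bar v$ is sesquilinear. Both vanish on the diagonal, so both vanish identically. By (A2), $Y_a=0$ for all $a$, and by conjugation $Y_{\bar a}=0$. By (A2) again, $Y=0$. ∎

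## 3. From algebra to geometry

The arguments of this section are standard; compare [T, N, B]. We work with real-analytic germs at $0$ and use $(z,\operatorname{Re}w)$ as coordinates on $M$. We use the basic fact that an analytic CR function on a generic analytic submanifold has a unique local holomorphic extension [BER, Ch. I].

Let $\delta_t$ be the weighted dilations and $E$ their generator. A vector field $X$ has weight $j$ if $[E,X]=jX$.

### Proof of Theorem A

**The model is a group.** The map $dz:T^cM\to\mathbb C^n$ is a complex-linear isomorphism on each fibre. So each $\xi\in\mathbb C^n$ lifts to a section $L_\xi$ of $T^cM$, of weight $-1$. Let $\mathfrak n=\bigoplus_{j=1}^l\mathfrak n_{-j}$ be the real Lie algebra generated by these lifts, graded by weight.

The fields $L_\xi-iL_{i\xi}$ form a space $V$ of dimension $n$. They commute, since their brackets are sections of $T^{1,0}M$ killed by $dz$. Hence $\mathfrak n\otimes\mathbb C$ is a quotient of $\mathfrak f$.

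By bracket generation, evaluation at $0$ maps $\mathfrak n_{-j}$ onto the span of the $d_j$ coordinate directions of weight $j$. For $j<l$, total nondegeneracy therefore forces $d_j=\dim\mathfrak n_{-j}=\dim\mathfrak f_{-j}$. For $j=l$, evaluation is injective because fields of weight $-l$ have constant coefficients.

Thus $\mathfrak n\to T_0M$ is bijective. By Lie's theorem, $(M,0)$ is the germ of the group $N=\exp\mathfrak n$, with $\mathfrak n$ as its left-invariant fields. The CR structure is left-invariant and the $\delta_t$ are group automorphisms.

**Part 1.** Let $\mathfrak a$ be the Lie algebra of germs of infinitesimal automorphisms of $M$, and let $\mathfrak a_j$ consist of those of weight $j$. Since the $\delta_t$ preserve $M$, the homogeneous components of any element of $\mathfrak a$ lie in $\mathfrak a$.

The right-invariant fields lie in $\mathfrak a_-=\bigoplus_{j<0}\mathfrak a_j$. Conversely, let $X\in\mathfrak a_j$ with $j<0$. Then $[X,L_\xi]$ is a section of $T^cM$ of weight $\le-2$. It is therefore killed by $dz$, so it is zero, and $X$ is right-invariant. Hence $X\mapsto-X(0)$ is a graded isomorphism $\mathfrak a_-\cong\mathfrak n$.

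A field $X\in\mathfrak a_j$ with $j\ge0$ vanishes at $0$. If it commutes with $\mathfrak a_{-1}$, it is left-invariant, hence zero. If $j=0$, then $\operatorname{ad}X$ acts on $\mathfrak a_{-1}\cong T_0^cM$ as minus the linearization of $X$, which is complex linear.

So $\bigoplus_j\mathfrak a_j\otimes\mathbb C$ is an $(l-1)$-free graded CR algebra of depth $l$. Theorem B gives $\mathfrak a=\mathfrak a_-\oplus\mathfrak a_0$.

**Part 2.** The field $F_*E-E\in\mathfrak a$ vanishes at $0$, so it lies in $\mathfrak a_0$. Its linearization on $T_0^cM$ is zero, so $F_*E=E$ by (A2). Thus $F$ is weighted homogeneous.

In particular $z\circ F=Cz$, where $C=dF_0|_{T_0^cM}$, and so $F_*L_\xi=L_{C\xi}$. Hence $F_*$ restricts to an automorphism of $\mathfrak n$ determined by $C$, and $F(\exp X)=\exp(F_*X)$ for $X\in\mathfrak n$. So $C$ determines $F$.

**Part 3.** Let $N_{\mathbb C}$ be the complexification of $N$. The map $N\to N_{\mathbb C}/\exp\bar V$ is a generic analytic CR embedding near the identity. The exponential map identifies its target with the vector space
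$$W=V\oplus\bigoplus_{j\ge2}\mathfrak n_{-j}\otimes\mathbb C .$$
The embedding extends to a biholomorphism $(\mathbb C^{n+k},0)\to(W,0)$ that commutes with dilations. This defines the *standard coordinates*. The complexification of $F_*$ preserves $\bar V$ and $W$. So in these coordinates $F$ is the linear map $F_*|_W$. ∎

**Remark.** Linearity necessarily refers to a choice of coordinates. For example, on the model $\operatorname{Im}w=(|z|^2,\operatorname{Re}z^2\bar z,\operatorname{Im}z^2\bar z)$, the substitution $w_1\mapsto w_1+z^2$ makes the rotations nonlinear.

### Perturbations of models

A real-analytic generic germ $(M',0)$ is totally nondegenerate of length $l$ if, in suitable holomorphic coordinates [BG, B], it is given by
$$\operatorname{Im}w_i=P_i+(\text{terms of weight}>m_i),$$
where the $P_i$ define a totally nondegenerate model $M$ of length $l$.

**Corollary.** *If $l\geq 3$, a local biholomorphism between two such germs is determined by the restriction of its differential to the complex tangent space at the base point.*

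*Proof.* This is Poincaré's classical argument. It suffices to show that an automorphism $F$ of $(M',0)$ with $dF_0|_{T_0^cM'}=\mathrm{id}$ is the identity.

The lifts $L'_\xi$ for $M'$ differ from the $L_\xi$ by terms of weight $\ge0$, and only constants are killed by all the $L_\xi$. So the lowest weight occurring in a function $f$ on $M'$ is the least $d$ for which some $L'_{\xi_1}\cdots L'_{\xi_d}f(0)$ is nonzero. This number does not depend on the frame of $T^cM'$, so $F$ preserves it. Since $M$ is generic, restricting a holomorphic function to $M'$ does not change its lowest weight. Hence $w_i\circ F$ has no terms of weight $<m_i$.

It follows that $F_t=\delta_t^{-1}F\delta_t$ extends analytically to $t=0$, and likewise for its inverse. It preserves $M_t=\delta_t^{-1}M'=\{\rho_t=0\}$, where the rescaled defining functions $\rho_t$ are analytic in $t$ and $M_0=M$. By Theorem A(2), $F_0=\mathrm{id}$.

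If $F\ne\mathrm{id}$, then $F_t=\mathrm{id}+t^jX+O(t^{j+1})$ with $X\neq0$ holomorphic of weight $j\ge1$. Divide the identity $\rho_t\circ F_t-\rho_t=0$ on $M_t$ by $t^j$ and let $t\to0$. This shows that $X$ is an infinitesimal automorphism of $M$, contradicting Theorem A(1). ∎

## 4. Complement: proof of Theorem C

Steps 2 and 3 did not use freeness. So we only need to redo Step 1, assuming that $K\geq2$, $\mathfrak g_{-K}=\mathfrak f_{-K}$ and $\mathfrak g_{-2K}=0$. We keep the notation $Y,a,b,p,q,\lambda$ of Section 2.

Let $I^s\subset\mathfrak m$ be the span of the iterated brackets of elements of $\mathfrak g_{-1}$ that have at least $s$ entries from $\{a,b\}$. For $s\le0$ this is all of $\mathfrak m$. Each $I^s$ is an ideal of $\mathfrak m$. We claim that
$$[\mathfrak g_d,\ I^s\cap\mathfrak g_{-j}]\subset I^{s-d-1}\qquad(-1\le d<j).\tag{5}$$
This is trivial for $d=-1$ and for $d=j-1$. The other cases follow by induction on $j$ from $Z[x,u]=[[Z,x],u]+[x,Zu]$, with $x\in\mathfrak g_{-1}$. In particular, $Y$ lowers $s$ by at most $2$ as long as the result has negative degree.

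Let $\chi$ be the homomorphism from $\mathfrak f$ to the two-dimensional Lie algebra $[H,X]=X$ given by $v\mapsto\lambda(v)H$ and $\bar v\mapsto\overline{\lambda(v)}X$. It is defined on $\mathfrak g_{-K}=\mathfrak f_{-K}$ and kills $I^1\cap\mathfrak g_{-K}$.

**The vector $q$.** Put $T=[a,b]$, so that $YT=\bar q-q$. Define $u_2=[b,a^2b]$ and $u_{j+1}=[T,u_j]$. Then $u_j\in I^{2j}\cap\mathfrak g_{-2j}$. By (3) with $m=2$,
$$Y^2u_2\equiv2\big([p,\bar p]+2[q,\bar q]\big)\pmod{I^1}.$$
For $j\geq2$ we have
$$Y^{j+1}u_{j+1}=\sum_i\binom{j+1}i[Y^iT,\,Y^{j+1-i}u_j].$$
The term $i=0$ lies in $[T,\mathfrak m]\subset I^1$. For $i\ge2$ we have $Y^iT\in\mathfrak g_{i-2}$ and $Y^{j+1-i}u_j\in I^{2i-2}$, so by (5) the term lies in $I^{i-1}\subset I^1$. Only $i=1$ remains. Since $u_K=0$, induction gives
$$0=Y^Ku_K\equiv K!\,(\bar q-q)^{K-2}\big([p,\bar p]+2[q,\bar q]\big)\pmod{I^1}.$$
Applying $\chi$ gives $\lambda(q)^{K-2}\big(|\lambda(p)|^2+2|\lambda(q)|^2\big)=0$. Hence $\lambda(q)=0$ for every $\lambda$ vanishing on $a$, and $q\in\mathbb Ca$.

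**The vector $p$.** We now know that $Y_ab\in\mathbb Cb$. So (1) gives
$$Ya^jp^ib\equiv\binom j2a^{j-2}p^{i+1}b\pmod{I^j}\qquad(j\ge2,\ i\ge0).$$
Put $u=a^{2K-2}b$. Iterating and using (5), we get $Y^{K-1}u\equiv c\,p^{K-1}b \pmod{I^2}$ with $c>0$. Now expand
$$0=Y^K[b,u]=\sum_i\binom Ki[Y^ib,\,Y^{K-i}u].$$
The term $i=0$ lies in $I^1$. For $i\geq2$ we have $Y^ib\in\mathfrak g_{i-1}$ and $Y^{K-i}u\in I^{2i-1}$, so the term lies in $I^{i-1}\subset I^1$. Therefore
$$0\equiv Y_bY^{K-1}u\equiv c\,p^{K-1}\bar p\pmod{I^1}.$$
Applying $\chi$ gives $\lambda(p)^{K-1}\overline{\lambda(p)}=0$. Hence $p\in\mathbb Ca$, and Steps 2 and 3 complete the proof of the first assertion.

**Sharpness.** Let $e_1,\dots,e_n$ be a basis of $V$, with $n\ge2$. Define a second grading on $\mathfrak f$, the *height*, by giving $e_1,\bar e_1$ height $1$ and all other generators height $2$. Let $R$ be the ideal spanned by the elements of height $>2K$, and put $\mathfrak m=\mathfrak f/R$. This algebra is $K$-free. It has depth $2K$, since $e_1^{2K-1}\bar e_1$ is nonzero and has height $2K$.

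Let $D$ be the derivation of $\mathfrak f$ that sends $e_1$ to $e_2$ and kills all other generators, and let $\bar D$ be its conjugate. Both raise the height by $1$, so they preserve $R$. Set $Ye_1=D$, $Y\bar e_1=\bar D$, and $Y=0$ on the other generators. This respects the relations of $\mathfrak f$, because $De_i=0$ for $i\ge2$. So $Y$ extends to a derivation $\mathfrak f\to\mathfrak f\rtimes\langle D,\bar D\rangle$.

If we give $D$ and $\bar D$ height $1$, then $Y$ preserves height, so $Y(R)\subset R$. Thus $Y$ descends to a nonzero element of degree $1$ in the Tanaka prolongation of $\mathfrak m$. ∎

## References

[B] V. K. Beloshapka, *Universal models for real submanifolds*, Math. Notes 75 (2004), 475–488.

[BER] M. S. Baouendi, P. Ebenfelt, L. P. Rothschild, *Real Submanifolds in Complex Space and Their Mappings*, Princeton University Press, 1999.

[BG] T. Bloom, I. Graham, *On "type" conditions for generic real submanifolds of $\mathbb C^n$*, Invent. Math. 40 (1977), 217–243.

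[G] J. Gregorovič, *On the Beloshapka's rigidity conjecture for real submanifolds in complex space*, arXiv:1807.03502.

[GK] R. V. Gammel', I. G. Kossovskii, *The envelope of holomorphy of a model third-degree surface and the rigidity phenomenon*, Trudy Mat. Inst. Steklova 253 (2006), 30–45.

[K1] B. Kruglikov, *On CR manifolds of CR dimension 1*, arXiv:2603.21441.

[K2] B. Kruglikov, *Prolongation rigidity of sub-free Lie algebras*, arXiv:2603.01643.

[MN] C. Medori, M. Nacinovich, *Levi–Tanaka algebras and homogeneous CR manifolds*, Compositio Math. 109 (1997), 195–250.

[N] I. Naruki, *Holomorphic extension problem for standard real submanifolds of second kind*, Publ. RIMS Kyoto Univ. 6 (1970), 113–187.

[S] M. Sabzevari, *On the maximum conjecture*, arXiv:1807.02705.

[SS] M. Sabzevari, A. Spiro, *On the geometric order of totally nondegenerate CR manifolds*, arXiv:1807.03076.

[T] N. Tanaka, *On differential systems, graded Lie algebras and pseudo-groups*, J. Math. Kyoto Univ. 10 (1970), 1–82.

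[W] B. Warhurst, *Tanaka prolongation of free Lie algebras*, Geom. Dedicata 130 (2007), 59–69.
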